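\documentclass{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\Bohr}{\operatorname{Bohr}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{definition}{Definition}

\title{On the size of the $d$-configurations contained in a dense set of integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that a subset of $\{1,\dots,N\}$ of density $\alpha$ contains a set $\{n_i+n_j+a\}_{1\le i\le j\le d}$ with distinct $n_1,\dots,n_d$ as soon as $\log N\ge C\alpha^{-10}d^5(\log d)^8$. For fixed $\alpha$, the smallest exponent of $d$ in the literature was $36$, and no exponent below $1$ is possible. The proof combines an entropy argument, which finds cliques in dense graphs, with an iterated form of Croot--Sisask sampling.
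\end{abstract}

\section{Introduction}

Write $[N]=\{1,\dots,N\}$. Our starting point is the following theorem of Roth~\cite{Roth}, which dates from 1953.

\begin{theorem}
If $\alpha>0$ and $N$ is large enough in terms of $\alpha$, then every subset of $[N]$ with at least $\alpha N$ elements contains three distinct numbers in arithmetic progression.
\end{theorem}

Given non-negative integers $a,n_1,\dots,n_d$, the numbers $n_i+n_j+a$ with $1\le i\le j\le d$ are said to form a \emph{$d$-configuration}, which is \emph{non-trivial} when the $n_i$ are distinct. Such a set consists of $d$ integers and all their midpoints, so Roth's theorem concerns the case $d=2$. Let $N_0(\alpha,d)$ be the least integer such that, for all $N\ge N_0(\alpha,d)$, every subset of $[N]$ with at least $\alpha N$ elements contains a non-trivial $d$-configuration. Dousse~\cite{Dousse} obtained the first bound that does not rely on Szemer\'edi's theorem.

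\begin{theorem}\label{dousse}
For some absolute constant $C$, one has $N_0(\alpha,d)\le\exp\exp\big((C/\alpha)^{d(d+1)-1}\big)$.
\end{theorem}

Shao~\cite{Shao} removed one of the exponentials. Beker~\cite{Beker}, building on the work of Kelley and Meka~\cite{KM} and of Filmus, Hatami, Hosseini and Kelman~\cite{FHHK}, then proved that $\log N_0(\alpha,d)=O(d^{68}\log^{16}(2/\alpha))$. The best bound that we know of in the literature is due to Zhi~\cite{Zhi}. It is also polynomial in $d$ and $\log(2/\alpha)$, and for fixed $\alpha$ it has order $d^{36}(\log d)^6$. In the other direction, Green's theorem on random Cayley graphs~\cite{Green} gives $\log N_0(\alpha,d)\ge cd$ for a suitable fixed $\alpha$; see~\cite{SandersEM,Beker}.

We lower the exponent of $d$ to $5$.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that, for all $0<\alpha\le1$ and $d\ge2$,
\[
N_0(\alpha,d)\le\exp\big(C\alpha^{-10}d^5(\log d)^8\big).
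\]
\end{theorem}

Thus a set of fixed positive density in $[N]$ contains a non-trivial $d$-configuration with $d=(\log N)^{1/5-o(1)}$. For large $d$, Theorem~\ref{main} improves on the bounds above throughout the range $\alpha\ge d^{-3}$. It is weaker than those of Beker and Zhi when $d$ is fixed and $\alpha$ tends to $0$, and it does not reach the linear dependence on $d$ suggested by random sets.

We prove Theorem~\ref{main} in Section~\ref{sec:proof}. In Section~\ref{sec:cons} we record some consequences of the proof, among them the exponent $4$ in vector spaces over finite fields.

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

We use a density increment on Bohr sets. As in~\cite{FHHK,Beker}, we regard a configuration in $A$ as a clique in the graph that joins $x$ to $y$ when $x+y\in A$, and we find the clique from upper bounds on the density of this graph between large sets.

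The saving comes from two places. First, Proposition~\ref{clique} needs these upper bounds only with relative accuracy about $1/d$, and only in an $L^q$-norm with $q$ close to $d$. Second, when such a bound fails, Proposition~\ref{inverse} produces a density increment proportional to the number of new frequencies.

The letters $C,c$ and the notation $O(\cdot)$ refer to positive absolute constants. Logarithms are natural, and $\E_{x\in S}$ is the uniform average over $S$.

\subsection{Cliques in graphs with bounded degrees}

Let $V$ be a finite set with uniform probability measure $\mu$, and let $W:V\times V\to\{0,1\}$ be symmetric. The \emph{density} of $W$ is $t(W)=\E_{x,y\in V}W(x,y)$. For non-empty $S\subseteq V$ put $W_S(z)=\E_{x\in S}W(x,z)$. For a tuple $X=(x_1,\dots,x_m)$, let $\Nb(X)$ be the set of $z\in V$ such that $W(x_i,z)=1$ for all $i$. The empty tuple has $\Nb(X)=V$.

\begin{definition}
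Let $\beta,\tau>0$ and $q\ge1$. We say that $W$ is \emph{$(\beta,q,\tau)$-bounded} if $\|W_S\|_{L^q(\mu)}\le\beta$ for every $S\subseteq V$ with $\mu(S)\ge\tau$.
\end{definition}

The aim of this subsection is the following result.

\begin{proposition}\label{clique}
Let $d\ge2$ and $0<\beta\le1$, and let
\[
\delta=\frac{10^{-6}}{d},\qquad k=\Big\lceil\frac1{\beta\delta^2}\Big\rceil,\qquad \tau=(\beta/2)^{2k},\qquad q\ge\frac{\log(1/\delta)}{\delta}.
\]
Suppose that $W$ is $(\beta,q,\tau)$-bounded, vanishes on the diagonal, and satisfies $t(W)\ge(1-\delta)\beta$. Then there are distinct $x_1,\dots,x_d\in V$ with $W(x_i,x_j)=1$ for all $i\ne j$.
\end{proposition}

The complete $(d-1)$-partite graph shows that the order of magnitude of $\delta$ is best possible. We begin by turning upper bounds into lower bounds.

\begin{lemma}\label{lower}
If $W$ is $(\beta,q,\tau)$-bounded and $u:V\to[0,1]$, then
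\[
\E_{x,y\in V}\,u(x)u(y)\big(\beta-W(x,y)\big)\le\beta-t(W)+2\beta/q+2\tau .
\]
\end{lemma}

\begin{proof}
Put $\Phi(f,g)=\E_{x,y}f(x)g(y)(\beta-W(x,y))$, and let $S,T\subseteq V$. If $\mu(S)<\tau$, then $\Phi(1_S,1_T)\ge-\tau$. Otherwise H\"older's inequality gives
\[
\E_y1_T(y)W_S(y)\le\beta\mu(T)^{1-1/q}\le\beta(\mu(T)+1/q),
\]
so $\Phi(1_S,1_T)\ge-\beta/q$. Taking convex combinations, $\Phi(f,g)\ge-\beta/q-\tau$ for all $f,g:V\to[0,1]$. The lemma follows from the identity $\Phi(u,u)=\Phi(1,1)-\Phi(u,1-u)-\Phi(1-u,1)$.
\end{proof}

The next lemma says that common neighbourhoods rarely concentrate on a prescribed set. It rests on the double counting used in dependent random choice~\cite{FS}.

\begin{lemma}\label{moment}
Let $W$ be $(\beta,q,\tau)$-bounded, let $1\le m\le q$ and $n\ge0$ be integers, and let $S,Q\subseteq V$ with $Q\neq\emptyset$. Then
\begin{align*}
\E_{X\in V^m}1_{S^m}(X)\,\mu(Q\cap\Nb(X))^n&=\E_{Z\in V^n}1_{Q^n}(Z)\,\mu(S\cap\Nb(Z))^m\\
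&\le\mu(Q)^{(1-m/q)n}\big(\beta^{mn}\mu(S)^m+\tau^m\big).
\end{align*}
\end{lemma}

\begin{proof}
Both averages equal the probability that $X\in S^m$, $Z\in Q^n$ and every entry of $X$ is adjacent to every entry of $Z$. Call this probability $I_n(S)$, and put $v=\mu(Q)^{1-m/q}\ge\mu(Q)$.

We use induction on $n$, the case $n=0$ being clear. If $\mu(S)<\tau$, then $I_n(S)\le v^n\tau^m$. Otherwise $\E_z1_Q(z)W_S(z)^m\le v\beta^m$ by H\"older's inequality. Since $\mu(S\cap\Nb(z))=\mu(S)W_S(z)$, we obtain
\begin{align*}
I_n(S)=\E_z1_Q(z)I_{n-1}(S\cap\Nb(z))
&\le v^{n-1}\,\E_z1_Q(z)\big(\beta^{m(n-1)}\mu(S)^mW_S(z)^m+\tau^m\big)\\
&\le v^n\big(\beta^{mn}\mu(S)^m+\tau^m\big).\qedhere
\end{align*}
\end{proof}

We can now show that the common neighbourhood of a well spread random tuple has almost the expected edge density. We reveal a sample of its points, after which two further points are nearly independent. This device is known as pinning or correlation rounding~\cite{Montanari,RT}. The conditional law of the next point then serves as a bounded model of the neighbourhood, in the spirit of Green and Tao~\cite{GT}. Densities of random tuples are always taken with respect to the uniform measure.

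\begin{lemma}\label{link}
Assume the hypotheses of Proposition~\ref{clique}, and let $0\le m<d$. Let $X$ be a random element of $V^m$ whose density is at most $e^k$, and which always satisfies $\mu(\Nb(X))\ge\beta^m/2$. Given $X$, let $z_1,z_2,\dots$ be independent and uniform in $\Nb(X)$. Then
\[
\E\, W(z_1,z_2)\ge(1-10^5\delta)\beta .
\]
\end{lemma}

\begin{proof}
For $m=0$ this follows from the assumption on $t(W)$, so let $m\ge1$. We shall use the inequalities $2m\le q$, $m\log(1/\delta)\le q$, $2^{-k}\le\delta$ and $\tau\le\min(\beta^{2k},\beta\delta)$.

\smallskip
\emph{Step 1: near independence.} The density $p$ of $(z_1,\dots,z_{2k})$ satisfies
\[
p(Z)\le e^k(2\beta^{-m})^{2k}\mu(\Nb(Z))^m .
\]
Lemma~\ref{moment}, with $S=Q=V$ and with $2m,2k$ in place of $m,n$, gives $\E_Zp(Z)^2\le2e^{2k}16^k\le e^{6k}$. By Jensen's inequality, $\E_Zp(Z)\log p(Z)\le6k$.

Let $\mathbf H$ and $\mathbf I$ denote entropy and mutual information, and put
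\[
h_l=\log|V|-\mathbf H(z_{l+1}\mid z_1,\dots,z_l)\ge0 .
\]
The chain rule gives $h_0+\dots+h_{2k-1}\le6k$. Since the $z_i$ are exchangeable,
\[
h_{l+1}-h_l=\mathbf I(z_{l+1};z_{l+2}\mid z_1,\dots,z_l)\ge0 .
\]
Hence $h_k\le6$, and this mutual information is at most $6/k$ for some $l<k$. Fix such an $l$. From now on write $Z=(z_1,\dots,z_l)$, and let $\nu_Z$ be the conditional law of $z_{l+1}$ given $Z$. Put
\[
a=\E\,W(z_{l+1},z_{l+2})=\E\,W(z_1,z_2),\qquad b=\E\sum_{y,y'\in V}\nu_Z(y)\nu_Z(y')W(y,y').
\]
The mutual information is the relative entropy between two laws on $V^{l+2}$, and $a$ and $b$ are the probabilities that these laws give to the same event. The relative entropy between laws $P$ and $P'$ is at least $\sum(\sqrt P-\sqrt{P'})^2$. Therefore
\begin{equation}\label{hellinger}
|\sqrt a-\sqrt b|\le\sqrt{6/k}\le\delta\sqrt{6\beta}.
\end{equation}

\emph{Step 2: the law $\nu_Z$ is essentially bounded.} Let $Q_Z=\{y:\nu_Z(y)>120/|V|\}$, and set $Q_Z=\emptyset$ for values of $Z$ of probability zero. Let $\mathcal B$ be the event that
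\[
\mu(Q_Z\cap\Nb(X))>11\beta^m\mu(Q_Z)^{1-m/q}.
\]
Fix $Z\in V^l$ with $Q_Z\neq\emptyset$, and apply Lemma~\ref{moment} with $S=\Nb(Z)$, $Q=Q_Z$ and $n=k$. By Markov's inequality, the proportion of $X\in V^m$ which lie in $\Nb(Z)^m$ and satisfy $\mathcal B$ is at most
\[
11^{-k}\big(\mu(\Nb(Z))^m+\tau^m\beta^{-mk}\big).
\]
If $Q_Z$ is empty, this proportion is zero. By Lemma~\ref{moment} again, the uniform average of this bound over $Z\in V^l$ is at most $3\cdot11^{-k}\beta^{ml}$. The joint density of $(X,Z)$ is at most $e^k2^l\beta^{-ml}$, and it vanishes unless $X\in\Nb(Z)^m$. Thus
\[
\Prob(\mathcal B)\le3(2e/11)^k\le3\cdot2^{-k}\le3\delta .
\]
Now $\nu_Z(Q_Z)$ is the conditional expectation of $\mu(Q_Z\cap\Nb(X))/\mu(\Nb(X))$ given $Z$. Also $x^{1-m/q}\le e(x+\delta)$ for $0\le x\le1$, and $\mu(Q_Z)\le\nu_Z(Q_Z)/120$. It follows that
\[
\E\,\nu_Z(Q_Z)\le22e\big(\E\,\mu(Q_Z)+\delta\big)+3\delta\le\tfrac12\,\E\,\nu_Z(Q_Z)+63\delta,
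\]
and so $\E\,\nu_Z(Q_Z)\le126\delta$.

\smallskip
\emph{Step 3: counting edges.} Apply Lemma~\ref{lower} to the function $u$ which equals $|V|\nu_Z/120$ outside $Q_Z$ and $0$ on $Q_Z$. The right-hand side in that lemma is at most $5\delta\beta$, so
\[
\sum_{y,y'}\nu_Z(y)\nu_Z(y')W(y,y')\ge\beta\big(1-\nu_Z(Q_Z)\big)^2-120^2\cdot5\delta\beta .
\]
By Step 2 we get $b\ge(1-72252\delta)\beta$, and \eqref{hellinger} then gives $a\ge(1-10^5\delta)\beta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{clique}]
We choose $x_1,x_2,\dots$ at random. Once $x_1,\dots,x_m$ have been chosen, put $\Lambda_m=\beta^{-m}\mu(\Nb(x_1,\dots,x_m))$. If $\Lambda_m<1/2$ we stop, and otherwise we take $x_{m+1}$ uniformly from $\Nb(x_1,\dots,x_m)$. Let $\mathcal E_m$ be the event that $\Lambda_0,\dots,\Lambda_m$ are all defined and at least $1/2$, and set
\[
s_m=\E(\Lambda_m1_{\mathcal E_m}),\qquad c_m=s_m+\tfrac12\big(1-\Prob(\mathcal E_m)\big).
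\]
We claim that $c_m\ge(1-10^5\delta)^m$ for $0\le m\le d$. This inequality implies that $c_m\ge9/10$, and hence that $s_m\ge2/5$.

We have $c_0=1$. Suppose that the claim holds for some $m<d$. Reweight the law of $(x_1,\dots,x_m)$ by $\Lambda_m1_{\mathcal E_m}/s_m$. The resulting law has density at most
\[
\tfrac52\,\beta^{-m}\prod_{i=0}^{m-1}2\beta^{-i}\le(2/\beta)^{d^2}\le e^k,
\]
so Lemma~\ref{link} applies to it. Since $\Lambda_{m+1}=\Lambda_mW_{\Nb(x_1,\dots,x_m)}(x_{m+1})/\beta$, that lemma says that
\[
\E(\Lambda_{m+1}1_{\mathcal E_m})\ge(1-10^5\delta)s_m .
\]
The left-hand side is at most $s_{m+1}+\frac12\Prob(\mathcal E_m\setminus\mathcal E_{m+1})$. Hence $c_{m+1}\ge(1-10^5\delta)c_m$, which proves the claim.

In particular $\mathcal E_d$ has positive probability. On this event $x_1,\dots,x_d$ are pairwise adjacent, and they are distinct because $W$ vanishes on the diagonal.
\end{proof}

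\subsection{Bohr sets}

Let $G$ be a finite abelian group. For a non-empty set $\Gamma$ of characters and $\rho>0$, the \emph{Bohr set} of \emph{rank} $r=|\Gamma|$ and \emph{radius} $\rho$ is
\[
B=\Bohr(\Gamma,\rho)=\{x\in G:|\gamma(x)-1|\le\rho\text{ for all }\gamma\in\Gamma\}.
\]
We write $B_\lambda=\Bohr(\Gamma,\lambda\rho)$. Following Bourgain~\cite{Bourgain}, we call $B$ \emph{regular} if $\rho\le1$ and
\[
1-C_0r|\kappa|\le|B_{1+\kappa}|/|B|\le1+C_0r|\kappa|\qquad\text{whenever }|\kappa|\le1/(C_0r),
\]
where $C_0$ is a suitable absolute constant. The next lemma is standard; see~\cite[Section 4]{SS}.

\begin{lemma}\label{bohr}
Let $B$ be a Bohr set of rank $r$ and radius $\rho$. Then $|B_2|\le7^r|B|$. If $\rho\le1$, then $|B|\ge(\rho/2\pi)^r|G|$, and $B_\lambda$ is regular for some $\lambda\in[1/2,1]$.
\end{lemma}

We also need Sanders' local version of Chang's lemma~\cite{Chang,SandersBR}, in the form given in~\cite[Proposition 5.3]{SS}.

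\begin{lemma}\label{chang}
Let $B=\Bohr(\Gamma,\rho)$ be regular of rank $r$, let $k\ge1$ and $0<\eta\le1$, and let $T\subseteq B$ satisfy $|T|\ge e^{-k}|B|$. There are a set of characters $\Gamma'\supseteq\Gamma$ with $|\Gamma'|\le r+O(k)$ and a radius $\rho'\ge c\rho\eta/(r^2k)$ such that $|\gamma(b)-1|\le\eta$ whenever $b\in\Bohr(\Gamma',\rho')$ and $|\E_{t\in T}\gamma(t)|\ge1/2$.
\end{lemma}

To avoid boundary terms, we shall replace $1_B$ by a slowly varying weight.

\begin{lemma}\label{weight}
Let $B$ be a regular Bohr set of rank $r$, and put $K=4r(C_0r+1)$. There is a function $w:G\to(0,1]$ such that $w=1$ on $B$, $\sum_zw(z)\le9|B|$, and $|\log w(z+t)-\log w(z)|\le1$ for all $z\in G$ and $t\in B_{1/K}$.
\end{lemma}

\begin{proof}
Let $\|z\|=\max_{\gamma\in\Gamma}|\gamma(z)-1|/\rho$, which is symmetric and subadditive, and put
\[
w(z)=\exp\big(-K\max(\|z\|-1,0)\big).
\]
Only the bound on the sum needs proof. For $0\le u\le1/(C_0r)$ we have $|B_{1+u}|\le2|B|$ by regularity. For larger $u$, repeated doubling gives $|B_{1+u}|\le7^{r(1+u)}|B|\le e^{Ku/2}|B|$. Therefore
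\[
\sum_zw(z)\le\sum_{i\ge0}e^{-i}|B_{1+(i+1)/K}|\le2|B|\sum_{i\ge0}e^{(1-i)/2}\le9|B|.\qedhere
\]
\end{proof}

\subsection{An inverse result for the degree bounds}

In this subsection we show that the sum graph of $A$ is bounded unless $A$ has a density increment. We use the sampling method of Croot and Sisask~\cite{CS} and Sanders' passage from almost-periods to Bohr sets~\cite{SandersBR}. Sampling under an exponential weight appears in the work of Hosseini, Kelley and Lovett~\cite{HKL}; see also Fei~\cite{Fei} for related bounds. The additional point here is that a function which is bounded above by $1+\sigma$, with $\sigma$ small, can be sampled at a cost proportional to $\sigma$. Smoothing such a function lowers its maximum, so the argument can be repeated at a smaller cost.

Fix $0<\alpha\le1$, $q\ge2$ and $D\ge1$. Fix also a regular Bohr set $B$ of rank $r$ and radius $\rho$, and a set $S\subseteq B$ with $|S|\ge e^{-D}|B|$. Let $w$ and $K$ be as in Lemma~\ref{weight}. For $F:G\to[0,\infty)$, put
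\[
h_F(z)=\E_{x\in S}F(x+z),\qquad H_F=\max(h_F,1),\qquad\Psi(F)=\sum_{z\in G}w(z)e^{qH_F(z)}.
\]

\begin{lemma}\label{smooth}
Let $1/q\le\sigma\le1/\alpha$ and $F:G\to[0,1+\sigma]$. There are a probability measure $\omega$ on $G$ and a regular Bohr set $B^*$, of rank at most
\[
r+O\big(\sigma(1+\sigma)q^2D\log^4(2q/\alpha)\big)
\]
and radius at least $\rho(2rqD/\alpha)^{-O(1)}$, such that the function $F'(z)=\E_{t\sim\omega}\E_{b\in B^*}F(z+t+b)$ satisfies $\Psi(F')\ge e^{-6}\Psi(F)$.
\end{lemma}

\begin{proof}
Write $H=H_F$, and let $\pi$ be the probability measure $\pi(z)=w(z)e^{qH(z)}/\Psi(F)$. With $C$ sufficiently large, put
\[
n=\lceil C\log(2q/\alpha)\rceil,\qquad\lambda=3qn^2,\qquad M=\lceil\lambda^2\sigma(1+\sigma)\rceil .
\]
For $\mathbf a\in G^M$, let $H_{\mathbf a}(z)=\max\big(\frac1M\sum_iF(a_i+z),1\big)$. If $\mathbf a+t$ denotes the tuple with entries $a_i+t$, then $H_{\mathbf a+t}(z)=H_{\mathbf a}(z+t)$.

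\smallskip
\emph{Step 1: sampling.} We claim that, for every $z\in G$,
\begin{equation}\label{mgf}
\E_{\mathbf a\in S^M}\exp\big(\lambda|H_{\mathbf a}(z)-H(z)|\big)\le2e .
\end{equation}
Define $Y_i=(1-\theta)F(a_i+z)+\theta(1+\sigma)$, where $\theta=0$ if $h_F(z)\ge1$, and otherwise $\theta\in[0,1]$ is chosen so that $\E Y_i=1$. In both cases
\[
|H_{\mathbf a}(z)-H(z)|\le\Big|\frac1M\sum_i(Y_i-\E Y_i)\Big| .
\]
The $Y_i$ are independent, lie in $[0,1+\sigma]$ and have mean at least $1$. So their variance is at most $\E(1+\sigma-Y_i)^2\le\sigma(1+\sigma)$. Since $\lambda\sigma\ge1$, we also have $\lambda(1+\sigma)\le M$. The inequality $e^x\le1+x+x^2$ for $|x|\le1$ now gives
\[
\E\exp\Big(\pm\frac\lambda M\sum_i(Y_i-\E Y_i)\Big)\le\Big(1+\frac{\lambda^2\sigma(1+\sigma)}{M^2}\Big)^M\le e,
\]
and \eqref{mgf} follows. Call $\mathbf a$ \emph{good} if $\sum_z\pi(z)\exp(\lambda|H_{\mathbf a}(z)-H(z)|)\le12$. By Markov's inequality, at least half of the tuples in $S^M$ are good.

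\smallskip
\emph{Step 2: almost-periods.} Choose $\kappa$ with $1/2\le(2n+1)K\kappa\le1$ such that $B_\kappa$ is regular. For good $\mathbf a\in S^M$ and $t\in B_\kappa$, the tuple $\mathbf a-t$ lies in $B_{1+\kappa}^M$, which has at most $(2|B|)^M$ elements. By the pigeonhole principle there is $\mathbf y\in G^M$ such that the set $T=\{t\in B_\kappa:\mathbf y+t\text{ is good}\}$ satisfies
\[
|T|\ge\tfrac12(e^{-D}/2)^M|B_\kappa|\ge e^{-3MD}|B_\kappa| .
\]
Fix $t_0\in T$, and put $\mathbf a=\mathbf y+t_0$ and $T'=T-t_0\subseteq B_{2\kappa}$. Write $\Delta_t(z)=|H(z+t)-H(z)|$. For $t\in T'$ both $\mathbf a$ and $\mathbf a+t$ are good, and
\begin{gather*}
\Delta_t(z)\le|H(z+t)-H_{\mathbf a}(z+t)|+|H_{\mathbf a+t}(z)-H(z)|,\\
\pi(z)\le e^{(1+q\Delta_t(z))/2}\sqrt{\pi(z)\pi(z+t)} .
\end{gather*}
As $qn^2+q/2\le\lambda/2$, the Cauchy--Schwarz inequality gives $\sum_z\pi(z)e^{qn^2\Delta_t(z)}\le12\sqrt e<20$. Therefore
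\[
\pi\{z:\Delta_t(z)>1/(qn)\}\le20e^{-n}\qquad(t\in T').
\]

Now let $t=t_1+\dots+t_n$ with $t_i\in T'$, and put $z_i=z+t_1+\dots+t_i$. If $\Delta_t(z)>1/q$, there is a least $i$ with $\Delta_{t_i}(z_{i-1})>1/(qn)$. For this $i$ we have $|H(z_{i-1})-H(z)|\le1/q$ and $z_{i-1}-z\in B_{1/K}$, so $\pi(z)\le e^2\pi(z_{i-1})$. Summing over $i$, we find that
\begin{equation}\label{sums}
\pi\{z:\Delta_t(z)>1/q\}\le20e^2ne^{-n}=O(2^{-n}).
\end{equation}
Let $\omega$ be the law of a sum of $n$ independent uniform elements of $T'$.

\smallskip
\emph{Step 3: passing to a Bohr set.} Apply Lemma~\ref{chang} to $T\subseteq B_\kappa$ with $\eta=2^{-n}$. After decreasing the radius if necessary, we obtain a regular Bohr set $B^*\subseteq B_\kappa$, with rank and radius as in the statement, such that
\begin{equation}\label{fourier}
|\E_{t\sim\omega}\gamma(t)|\,|\gamma(b)-1|=|\E_{t\in T}\gamma(t)|^n\,|\gamma(b)-1|\le2^{1-n}
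\end{equation}
for every character $\gamma$ and every $b\in B^*$.

For $i\in\Z$, let $E_i=\{z:e^i\le\pi(z)<e^{i+1}\}$ and $E_i^+=E_{i-2}\cup\dots\cup E_{i+2}$. We say that $z\in E_i$ \emph{escapes under $t$} if $z+t\notin E_i^+$. Put
\[
g(t)=\sum_ie^i\,|\{z\in E_i:z+t\in E_i^+\}| .
\]
The $\pi$-measure of the points that escape under $t$ lies between $g(0)-g(t)$ and $e(g(0)-g(t))$. If $t\in B_{1/K}$ and $\Delta_t(z)\le1/q$, then $z$ does not escape. So \eqref{sums} gives $g(0)-g(t)=O(2^{-n})$ on the support of $\omega$.

By Parseval's identity and the Cauchy--Schwarz inequality, the Fourier expansion $g=\sum_\gamma c_\gamma\gamma$ satisfies
\[
\sum_\gamma|c_\gamma|\le\sum_ie^i\sqrt{|E_i||E_i^+|}\le\sum_ie^i|E_i^+|\le12 .
\]
With \eqref{fourier}, this shows that $g(0)-\E_{t\sim\omega}g(t+b)=O(2^{-n})$ for all $b\in B^*$. Thus, for independent $z\sim\pi$, $t\sim\omega$ and uniform $b\in B^*$, the probability that $z$ escapes under $t+b$ is $O(2^{-n})$. By the choice of $n$, this is at most $\alpha/(4q)$.

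\smallskip
\emph{Step 4: comparing $F$ and $F'$.} By Markov's inequality, the points $z$ that escape with probability at most $\alpha/(2q)$ have $\pi$-measure at least $1/2$. We show that each such point satisfies $H_{F'}(z)\ge H(z)-5/q$. This is clear if $H(z)\le1+4/q$, so suppose that $H(z)>1+4/q$.

Whenever $z$ does not escape, $\pi(z+t+b)\ge e^{-3}\pi(z)$. Since $t+b\in B_{1/K}$, it follows that $H(z+t+b)\ge H(z)-4/q>1$, and hence that $h_F(z+t+b)\ge H(z)-4/q$. As $h_F\ge0$ and $H\le2/\alpha$, we get
\[
h_{F'}(z)=\E_{t,b}\,h_F(z+t+b)\ge\Big(1-\frac\alpha{2q}\Big)\Big(H(z)-\frac4q\Big)\ge H(z)-\frac5q .
\]
We conclude that $\Psi(F')\ge\frac12e^{-5}\Psi(F)\ge e^{-6}\Psi(F)$.
\end{proof}

Iterating the lemma gives the inverse result.

\begin{proposition}\label{inverse}
There is an absolute constant $C_1$ with the following property. Let $0<3\varepsilon\le\alpha\le\beta\le1$ and $D\ge1$, and put
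\begin{equation}\label{qR}
q=\varepsilon^{-1}\log(1/\varepsilon),\qquad R=C_1\alpha^{-2}q^2D\log^4(1/\varepsilon).
\end{equation}
Let $B$ be a regular Bohr set of rank $r$ and radius $\rho$, and let $A\subseteq G$. Suppose that, for each $0\le s\le R$, the set $A$ has density at most $\beta(1+\varepsilon+s/R)$ on every translate of every regular Bohr set of rank at most $r+s$ and radius at least $\rho(rR)^{-C_1}$. Then the function $(x,y)\mapsto1_A(x+y)$ on $B\times B$ is $(\beta(1+O(\varepsilon)),q,e^{-D})$-bounded.
\end{proposition}

\begin{proof}
Fix $S\subseteq B$ with $|S|\ge e^{-D}|B|$. Let $\sigma_0=1/\alpha$ and $\sigma_{i+1}=\varepsilon+\sigma_i/2$, so that $1/q\le\sigma_i\le1/\alpha$ for all $i$. Starting from $F_0=1_A/\beta$, we construct convex combinations $F_i$ of translates of $F_0$ such that
\[
F_i\le1+\sigma_i\qquad\text{and}\qquad\Psi(F_i)\ge e^{-6i}\Psi(F_0).
\]

Given $F_i$, apply Lemma~\ref{smooth} with $\sigma=\sigma_i$, and let $F_{i+1}=F_i'$. Since $\sigma_i(1+\sigma_i)\le2\sigma_i/\alpha$, a large enough choice of $C_1$ ensures that $B^*$ has rank at most $r+s$, where $s=\alpha\sigma_iR/2\le R$, and radius at least $\rho(rR)^{-C_1}$. Each value of $\beta F_{i+1}$ is an average of densities of $A$ on translates of $B^*$. So $F_{i+1}\le1+\varepsilon+s/R\le1+\sigma_{i+1}$, as required.

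We have $\sigma_i\le3\varepsilon$ for some $i=O(\log(1/\varepsilon))=O(q\varepsilon)$. For this $i$, Lemma~\ref{weight} gives $\Psi(F_i)\le9|B|e^{q(1+3\varepsilon)}$. Using $x\le e^{x-1}$, we deduce that
\[
\E_{z\in B}\,h_{F_0}(z)^q\le\frac{e^{-q}\Psi(F_0)}{|B|}\le9e^{6i+3q\varepsilon}=e^{O(q\varepsilon)} .
\]
Taking $q$-th roots and multiplying by $\beta$ completes the proof.
\end{proof}

\subsection{Finding a density increment}

From now on $G$ has odd order. We say that $A\subseteq G$ \emph{contains a non-trivial $d$-configuration} if there are distinct $x_1,\dots,x_d\in G$ with $x_i+x_j\in A$ for all $i\le j$. Since doubling is a bijection of $G$, this property is unchanged when $A$ is translated.

Given $d\ge2$ and $0<\alpha\le1$, put
\begin{equation}\label{params}
\delta=\frac{10^{-6}}d,\qquad\varepsilon=\frac{c_1\alpha^2}d,\qquad D=\frac{5\log(1/\varepsilon)}{\alpha\delta^2},
\end{equation}
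where $c_1$ is a sufficiently small absolute constant, and define $q$ and $R$ by \eqref{qR}.

\begin{proposition}\label{increment}
There is an absolute constant $C_2$ with the following property. Let $A\subseteq G$ contain no non-trivial $d$-configuration, and suppose that $A$ has density $\beta\ge\alpha$ on a translate of a regular Bohr set $B$ of rank $r$ and radius $\rho$. Put $\rho'=\rho(rR)^{-C_2}$. Then at least one of the following holds.
\begin{itemize}
\item[(i)] Some Bohr set of rank $r$ and radius at least $\rho'$ has fewer than $2/(\alpha^2\varepsilon)$ elements.
\item[(ii)] For some $0\le s\le R$, the density of $A$ exceeds $\beta(1+\varepsilon+s/R)$ on a translate of a regular Bohr set of rank at most $r+s$ and radius at least $\rho'$.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose that neither holds. We may translate $A$ so that it has density $\beta$ on $B$ itself. Choose $\kappa$ with $\alpha\varepsilon/2\le2C_0r\kappa\le\alpha\varepsilon$ such that $B'=B_\kappa$ is regular. We take $C_2$ large enough that $\kappa(rR)^{-C_1}\ge(rR)^{-C_2}$.

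We first use an averaging argument of Bourgain~\cite{Bourgain}. Put
\[
u(y)=\E_{x,x'\in B'}1_A(y+x+x'),\qquad v(y)=\E_{x\in B'}1_A(y+2x).
\]
The set $\{2x:x\in B'\}$ is a regular Bohr set with the same rank and radius as $B'$. As (ii) fails for $s=0$, both $u$ and $v$ are at most $\beta(1+\varepsilon)$ everywhere. By the regularity of $B$, both have average at least $\beta-\alpha\varepsilon\ge\beta(1-\varepsilon)$ on $B$. A point $y$ that maximises $u+v$ therefore has $u(y),v(y)\ge\beta(1-3\varepsilon)$. Translating $A$ again, we may assume that $y=0$.

Let $V=\{x\in B':2x\in A\}$, so that $|V|\ge\alpha|B'|/2$. As (ii) fails, Proposition~\ref{inverse} shows that the function $1_A(x+x')$ on $B'\times B'$ is $(\beta_1,q,e^{-D})$-bounded, where $\beta\le\beta_1\le\beta(1+O(\varepsilon))$. Its density is at least $\beta(1-3\varepsilon)$. We apply Lemma~\ref{lower} to $1_V$, noting that $1/q\le\varepsilon$ and $e^{-D}\le\beta\varepsilon$, and obtain
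\begin{equation}\label{edges}
\E_{x,x'\in V}1_A(x+x')\ge\beta\big(1-O(\varepsilon/\alpha^2)\big).
\end{equation}

Define $W$ on $V\times V$ by $W(x,x')=1_A(x+x')$ for $x\ne x'$, and $W(x,x)=0$. As (i) fails, $1/|V|\le\beta\varepsilon$, so the bound \eqref{edges} also holds for $t(W)$. Restricting from $B'$ to $V$ multiplies $L^q$-norms by at most $(2/\alpha)^{1/q}\le e^\varepsilon$. Hence $W$ is $(\beta_2,q,2e^{-D}/\alpha)$-bounded, where $\beta_2=\min(1,e^\varepsilon\beta_1)\ge\alpha$.

If $c_1$ is small enough, then $t(W)\ge(1-\delta)\beta_2$. Moreover $k=\lceil1/(\beta_2\delta^2)\rceil\le2/(\alpha\delta^2)$, so the choice of $D$ gives $2e^{-D}/\alpha\le(\beta_2/2)^{2k}$. Proposition~\ref{clique} now provides distinct $x_1,\dots,x_d\in V$ with $x_i+x_j\in A$ for all $i\ne j$. By the definition of $V$ we also have $2x_i\in A$. This is a non-trivial $d$-configuration, contrary to our assumption.
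\end{proof}

\subsection{The final bound}

Put $L=\log(2d/\alpha)$ and $\ell=\log(2/\alpha)$. Iterating Proposition~\ref{increment} gives the following statement, from which Theorem~\ref{main} will follow quickly.

\begin{theorem}\label{groups}
Let $G$ be a finite abelian group of odd order, and let $d\ge2$. Suppose that some set $A\subseteq G$ with $|A|\ge\alpha|G|$ contains no non-trivial $d$-configuration. Then $G$ has a Bohr set with $O(d/\alpha^4)$ elements, whose rank $r$ and radius $\rho\le1$ satisfy
\[
r=O(\alpha^{-7}d^4L^7\ell),\qquad\log(1/\rho)=O(\alpha^{-2}dL\ell).
\]
In particular, $\log|G|=O(\alpha^{-10}d^5(\log d)^8)$.
\end{theorem}

\begin{proof}
The group $G$ is itself a regular Bohr set of rank $1$ and radius $1$, defined by the trivial character. Starting from it, we apply Proposition~\ref{increment} for as long as alternative (ii) holds. A step with parameter $s$ adds at most $s$ to the rank, and adds at least $(\varepsilon+s/R)/2$ to the logarithm of the density.

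The density starts at $\alpha$ or more and never exceeds $1$. So there are at most $2\ell/\varepsilon$ steps, and the values of $s$ sum to at most $2R\ell$. By \eqref{qR} and \eqref{params}, we have $R=O(\alpha^{-7}d^4L^7)$. Hence the rank is always $O(R\ell)$, and each step divides the radius by at most $e^{O(L)}$. When the iteration stops, alternative (i) gives the required Bohr set, after decreasing its radius to $1$ if necessary.

By Lemma~\ref{bohr},
\[
\log|G|\le r\log(2\pi/\rho)+O(L)=O(\alpha^{-9}d^5L^8\ell^2).
\]
Since $L=O(\ell\log d)$ and $\ell^{10}=O(1/\alpha)$, the last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $A\subseteq[N]$ have at least $\alpha N$ elements, and regard it as a subset of $G=\Z/(2N+1)\Z$ of density at least $\alpha/3$. Suppose that $\log N\ge C\alpha^{-10}d^5(\log d)^8$ with $C$ large. By Theorem~\ref{groups}, there are distinct $x_1,\dots,x_d\in G$ and integers $a_{ij}\in A$ with $a_{ij}\equiv x_i+x_j$ for $i\le j$.

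The integers $a_{ii}+a_{jj}$ and $2a_{ij}$ are congruent modulo $2N+1$ and lie in $[2N]$, so they are equal. Thus the $a_{ii}$ all have the same parity, and they are distinct because $|G|$ is odd. Write $a_{ii}=2n_i+a$ with $a\in\{0,1\}$. Then the $n_i$ are distinct, and $n_i+n_j+a=a_{ij}\in A$ for all $i\le j$.
\end{proof}

\section{Consequences for large configurations}\label{sec:cons}

Solving for $d$ in Theorem~\ref{main} gives a lower bound for the size of the largest configuration in a dense set.

\begin{corollary}
There is an absolute constant $c>0$ such that, for $N\ge16$, every $A\subseteq[N]$ with $|A|\ge\alpha N$ contains a non-trivial $d$-configuration for each integer $d$ with
\[
2\le d\le c\,\alpha^2\frac{(\log N)^{1/5}}{(\log\log N)^{8/5}} .
\]
\end{corollary}

\begin{proof}
For such $d$ we have $\log d\le\log\log N$, and so $\alpha^{-10}d^5(\log d)^8\le c^5\log N$.
\end{proof}

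By Theorem~\ref{groups}, the same holds in every abelian group of odd order $N$. In particular, every Cayley sum graph of fixed positive density on such a group has a clique with $(\log N)^{1/5-o(1)}$ vertices.

In vector spaces the radius of a Bohr set plays no role, and we save a further factor of $d$.

\begin{corollary}
There is an absolute constant $C$ such that the following holds for every odd prime $p$ and every $d\ge2$. If $n\ge C\alpha^{-8}d^4(\log d)^7$, then every subset of $\F_p^n$ of density at least $\alpha$ contains a non-trivial $d$-configuration.
\end{corollary}

\begin{proof}
A Bohr set of rank $r$ in $\F_p^n$ contains a subspace of codimension at most $r$. If some set of density at least $\alpha$ has no non-trivial $d$-configuration, then Theorem~\ref{groups} gives $p^{n-r}=O(d/\alpha^4)$ with $r=O(\alpha^{-7}d^4L^7\ell)$. Hence $n\le r+O(L)=O(\alpha^{-8}d^4(\log d)^7)$.
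\end{proof}

\section{Conclusion}

For fixed small $\alpha$, the quantity $\log N_0(\alpha,d)$ is now known to lie between $cd$ and $d^{5+o(1)}$. We expect the lower bound to give the true order, so that every dense subset of $[N]$ would contain a non-trivial $d$-configuration with $d$ proportional to $\log N$. We have neither proved nor disproved this.

The exponent $5$ has three sources. Proposition~\ref{clique} involves sets of density roughly $\exp(-d^2)$. Sampling from such a set with accuracy $1/d$ takes roughly $d^2$ points. Finally, the radius of the Bohr set may be reduced roughly $d$ times.

It would also be desirable to keep the exponent $5$ while making the bound polynomial in $\log(2/\alpha)$. This matters for the Erd\H{o}s--Moser problem on sum-free subsets, where the reduction to configurations~\cite{SSV,Dousse,Shao} produces sets whose density tends to $0$ as $d$ grows. We claim no new bound for that problem, and refer to~\cite{SandersEM,Beker,Zhi} for recent results on it.

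\end{document}
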